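# How Fast Elements Control Slow Dynamics at Any Separation of Time Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fujimoto–Kaneko chain of oscillators with geometrically spaced time scales is studied analytically. Simulations had shown an influence of the fastest element on the slowest only in a window of time scale ratios, and only under three conditions. We prove that neither restriction is necessary. For Rössler elements with the original coupling, the amplitudes obey an explicit map from one scale to the next. A two-cycle of this map lets the fastest element decide whether the slowest oscillates or rests, for all chain lengths and all sufficiently large ratios. For every coupling $0<d<1/2$ and every ratio $\tau>1$, we also construct chaotic elements that transmit the influence without correlation or bifurcation.

---

Cells, nervous systems and the climate all contain processes that run at very different speeds. Such systems are usually simplified by eliminating or averaging the fast variables [1,2]. In a long hierarchy this step is repeated many times, and one might expect no trace of the fastest level to reach the slowest.

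Fujimoto and Kaneko [3] found numerically that a trace can survive. In a chain of Lorenz oscillators, a parameter of the fastest element changed the statistics of the slowest, but not conversely. The effect appeared for ratios of neighboring time scales between about 1.6 and 2.2. From this model and a Rössler chain they inferred three requirements: strong correlation between neighbors, a bifurcation of the fastest element, and a cascade of that bifurcation (see also [4]). Later work treats switching of a slow variable by fast chaos [5], amplitude death by time scale mismatch [6], and tipping in two-level systems [7]. We know of no proof of the effect for long chains.

In the present paper we give two. Theorem 1 treats the Rössler chain with the coupling of [3]. It holds for arbitrarily large ratios, uniformly in the length. Theorem 2 covers every ratio and dispenses with all three requirements, using chaotic elements built for the purpose. We borrow three ideas: quenching of an oscillator by fast dither [8], averaging under arbitrary bounded inputs [9], and the small-gain argument of string stability [10]. Averaging has been applied to single Rössler oscillators near zero-Hopf points in [11].

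The chain of [3] is

$$
T_k\frac{d X_k}{dt}=F_k(U_k),\qquad U_k=(E-D)X_k+\tfrac12D(X_{k-1}+X_{k+1}),\qquad T_k=\tau^{k-1},\tag{1}
$$

for $1\le k\le L$ and $\tau>1$. Here $E$ is the identity, and $D$ is diagonal with entries $0$ or $d$, where $0<d<1/2$. The $F_k$ are one vector field with a control parameter. Put

$$
\ell=\frac{1-d-\sqrt{1-2d}}{d}\in(0,1),\qquad m=\frac d{2\ell},\qquad \kappa=\ell^2 ,
$$

so that $m(1+\ell^2)=1-d$. The end conditions are not specified in [3]. We take $X_{L+1}=0$ and $X_0=-\ell X_1$.

For the coupled components define $W_k=m(X_k+\ell X_{k+1})$. Then $W_0=0$, so the first element sees a motionless faster neighbor. With $F_{L+1}=0$ we have exactly

$$
U_k=W_k+\ell W_{k-1},\qquad T_k\frac{dW_k}{dt}=m\Big[F_k(U_k)+\frac{\ell}{\tau}F_{k+1}(U_{k+1})\Big].\tag{2}
$$

Thus, for any element, the slower neighbor enters with a factor $1/\tau$, while the faster one enters at full strength.

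We first choose Rössler elements, $F_k=(-y-z,\ x+ay,\ b_k+z(x-c_R))$, with $D=\mathrm{diag}(d,0,d)$ as in [3]. Introduce

$$
\varepsilon=a/\sqrt m,\qquad c=\sqrt m\,c_R,\qquad \beta_k=m^2b_k/a,
$$
$$
\xi_k=m^{3/2}(x_k+\ell x_{k+1}),\qquad \eta_k=my_k,\qquad w_k=m^2(z_k+\ell z_{k+1})/\varepsilon .
$$

A prime denotes the derivative in the element's own time $s=\sqrt m\,t/T_k$. With $\xi_0=w_0=0$, the chain becomes

$$
\begin{aligned}
\xi_k'&=-\eta_k-\varepsilon(w_k+\ell w_{k-1})+O(1/\tau),\\
\eta_k'&=\xi_k+\ell\xi_{k-1}+\varepsilon\eta_k,\\
w_k'&=\beta_k+(w_k+\ell w_{k-1})(\xi_k+\ell\xi_{k-1}-c)+O(1/\tau).
\end{aligned}\tag{3}
$$

The remainders are $1/\tau$ times polynomials in the variables of elements $k$ and $k+1$. We measure the amplitude by $\rho_k=(\xi_k^2+\eta_k^2)/2$.

For a function $f(\xi,\eta)$, write $f_\phi=-\eta\,\partial_\xi f+\xi\,\partial_\eta f$, and let $\bar f(n)$ be its mean on the circle $\rho=n$. If $f$ is smooth, then $f-\bar f(\rho)$ is the $\phi$-derivative of a smooth function. Define

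$$
h(\xi,\eta)=\int_0^\infty e^{-cs+\xi\sin s+\eta(\cos s-1)}\,ds,\qquad\text{which satisfies}\qquad h_\phi=-1-(\xi-c)h .\tag{4}
$$

The circle mean of the integrand is $e^{-cs}I_0(2\sqrt{2n}\,\sin\frac s2)$. Integrating the Bessel series term by term gives $c\bar h=1+G$, where

$$
G(n)=\sum_{j\ge1}\binom{2j}{j}\frac{(n/2)^j}{(c^2+1^2)\cdots(c^2+j^2)} .\tag{5}
$$

The ratio $G(n)/n$ increases from $1/(1+c^2)$ to infinity. For $0<\gamma<1+c^2$, let $N(\gamma)$ be the unique positive solution of $n=\gamma G(n)$. For $\gamma\ge1+c^2$, let $N(\gamma)=0$. The *transfer map* is

$$
n_0=0,\qquad n_k=N(\beta_k+\kappa n_{k-1}).\tag{6}
$$

We take $\beta_k=\beta<1+c^2$ for $1<k<L$ and leave the two end values free. Put

$$
n_*=N(\beta),\qquad S=\frac{n_*G'(n_*)}{G(n_*)}-1>0,\qquad K=1-\frac{\ell\xi}{c}-\frac{1-\ell}{S}\,h_\phi,\qquad \Lambda^2=\overline{K^2}(n_*).
$$

Two inequalities will matter:

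$$
\text{(Q)}\quad \beta+\kappa n_*>1+c^2,\qquad\qquad \text{(S)}\quad \kappa\Lambda<1 .
$$

By (Q), an oscillating element quenches its slower neighbor. By (S), errors do not grow along the chain.

**Theorem 1.** *Fix $d$, $c>0$, $0<\beta<1+c^2$, positive end values $\beta_1$ and $\beta_L$, and numbers $R>1$ and $\Delta>0$. Consider all initial states with $|x_k|,|y_k|,|z_k|/a\le R$ and $|y_k|\ge1/R$.*

*(a) For each $L$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and every $\tau\ge\varepsilon^{-6}$, the solution is bounded and $|\rho_k(t)-n_k|\le\Delta$ for all $k$ and all large $t$. Every limit point of the time-averaged variance of $\eta_k$ is also within $\Delta$ of $n_k$.*

*(b) Suppose that (Q) and (S) hold, and that the sequence (6) with $\beta_k=\beta$ for all $k\ge2$ has $n_j=0$ for some $j\ge1$. Then $\varepsilon_0$ can be chosen independently of $L$.*

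*(c) Both inequalities hold for $d=0.49$, $c^2=3/2$ and $n_*=9/5$.*

Case (c) has the coupling used in [3], with $c_R\approx2.146$ and $b/a\approx14.2$. Take $\beta_L=\beta$ and compare two values of the fastest parameter.

- For $\beta_1=\beta$, the profile (6) is $n_*,0,n_*,0,\dots$
- For $\beta_1$ slightly below $1+c^2$, $n_1$ is small and positive and $n_2$ is close to $n_*$. The profile continues $0,n_*,0,\dots$

For every $L\ge3$ and the same initial state, the variance of $y_L$ is therefore close to $n_*/m^2\approx17$ in one case and close to zero in the other. This difference does not decay as $L$ or $\tau$ grows. The fastest element oscillates for all $\beta_1$ between the two values, with a smoothly varying amplitude $N(\beta_1)$. The dependence is one-way, since $\beta_L$ does not enter $n_k$ for $k<L$.

More generally, $n\mapsto N(\beta+\kappa n)$ is nonincreasing, so its orbits tend to its unique fixed point or to a two-cycle. The profile thus remembers $\beta_1$ as $k\to\infty$ exactly when a two-cycle exists. Since $N(\beta)\to\infty$ as $\beta\to0$, (Q) can be met for any $d>0$. Part (a) then gives the effect at any prescribed length, however weak the coupling.

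We now prove Theorem 1 by passing estimates from each element to the next. Let $\theta=\varepsilon^{-3}$. A *window* of element $k$ is an interval of length $\theta$ in its own time, and $\langle\cdot\rangle$ denotes an average over a window. Put

$$
t_k=\frac{\theta(T_1+\dots+T_k)}{\sqrt m},\qquad \gamma_k=\beta_k+\kappa n_{k-1},\qquad q_1=0,\quad q_{k+1}=\ell\Big(\frac{\gamma_k+n_k}{c}-q_k\Big),
$$

with $t_0=0$. The $q_k$ are bounded because $\ell<1$. The $\gamma_k$ take finitely many values, and in case (b) this finite set is independent of $L$.

We work on the maximal time interval on which all variables in (3) are smaller in modulus than a constant $B$, fixed below. All windows lie in this interval. Constants in $O(\cdot)$ may depend on $B$ and the fixed data, but not on $k$, $\tau$, $\varepsilon$ or the tolerance $\sigma$ below, nor on $L$ in case (b).

The *input* of element $k$ consists of the numbers

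$$
p=\ell\langle\xi_{k-1}\rangle,\qquad \delta=\ell\langle w_{k-1}\rangle-q_k,\qquad \mu=\kappa\big(\langle\xi_{k-1}w_{k-1}\rangle-n_{k-1}\big),
$$

taken over windows of element $k-1$ after $t_{k-1}$. The input of element 1 is zero. We write $p_+,\delta_+,\mu_+$ for the input of element $k+1$.

**Lemma.** *Let $\sigma$ be small and $\varepsilon\le\sigma^4$. Suppose the input of element $k$ always satisfies $|p|\le\varepsilon^{3/2}$ and $|\delta|,|\mu|\le\sigma$. Then the variables of element $k$ stay below $B-1$ in modulus, and after $t_k$ the following hold.*

*(i) $|\rho_k-n_k|$ is uniformly small as $\sigma\to0$. It is $O(\sigma)$ if $n_k>0$, and $O(\sigma^2)$ if $\gamma_k>1+c^2$.*

*(ii) $|p_+|\le\varepsilon^{3/2}$ and, with $\nu=\langle\rho_k\rangle-n_k$,*

$$
\delta_+=\ell\Big[\frac{\nu+\langle\mu\rangle}{c}-\langle\delta\rangle\Big]+O(\sqrt\varepsilon),\qquad \mu_+=\kappa\big[\nu-\langle\xi_k\delta\rangle\big]+O(\sqrt\varepsilon).\tag{7}
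$$

*Here $\delta,\mu$ are the step functions given by consecutive windows of element $k-1$.*

*Proof.* We drop the index $k$. Before $t_{k-1}$ the element runs for an own time at most $2\theta/\tau\le2\varepsilon^3$, so its state changes by $O(\varepsilon^3)$.

For $V=(\xi,\eta,w)$, Eq. (3) has the form $V'=A(V)+C(V)J+O(1/\tau)$, with $J=(\xi_{k-1},w_{k-1},\xi_{k-1}w_{k-1})$. After $t_{k-1}$, let $\hat J$ be the step function equal to the average of $J$ on consecutive windows of element $k-1$. On an incomplete last window, give it the value for which $p=\delta=\mu=0$. Then $\Phi=\int(J-\hat J)\,ds=O(\theta/\tau)=O(\varepsilon^3)$.

The variable $V-C(V)\Phi$ obeys the same equation with $\hat J$ in place of $J$, up to $O(\varepsilon^3)$. It differs from $V$ by $O(\varepsilon^3)$, so we keep the same letters. With $\zeta=w+q_k$,

$$
\begin{aligned}
\xi'&=-\eta-\varepsilon(\zeta+\delta)+O(\varepsilon^3),\\
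\eta'&=\xi+\varepsilon\eta+p+O(\varepsilon^3),\\
\zeta'&=\gamma+\mu+(\zeta+\delta)(\xi-c)+O(\varepsilon^{3/2}).
\end{aligned}\tag{8}
$$

Nothing is assumed about the time dependence of the input, so resonances are allowed. From (8),

$$
\rho'=\varepsilon\big[\eta^2-\xi(\zeta+\delta)\big]+O(\varepsilon^{3/2}).\tag{9}
$$

Put $H=ch-1$. Then $\bar H=G$, and (4) gives $H_\phi=-\xi-(\xi-c)H$. Hence

$$
(\zeta H)'=(\gamma+\mu)H-\delta H_\phi-\xi(\zeta+\delta)+O(\varepsilon).
$$

Choose a smooth $f$ with $f_\phi=\eta^2-\gamma H-[\rho-\gamma G(\rho)]$. Then $\tilde\rho=\rho-\varepsilon(\zeta H+f)$ satisfies

$$
\tilde\rho'=\varepsilon\big[\rho-\gamma G(\rho)-\mu H+\delta H_\phi+O(\sqrt\varepsilon)\big].\tag{10}
$$

The drift $\rho-\gamma G(\rho)$ is positive for $0<\rho<n_k$ and negative for $\rho>n_k$. The other terms in the bracket are $O(\sigma)$.

Let $\rho_{\max}$ exceed all initial amplitudes and all $n_k$ by 2. For small $\sigma$, Eq. (10) keeps $\rho\le\rho_{\max}$. Also,

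$$
(\zeta e^{-\eta})'=-c\,\zeta e^{-\eta}+e^{-\eta}\big[\gamma+\mu+\delta(\xi-c)\big]+O(\varepsilon).
$$

For small $\varepsilon$ this bounds $\zeta$ in terms of $c$, $R$, $\rho_{\max}$ and the bounds on $\gamma_k,q_k$. These bounds do not involve $B$. We fix $B$ to exceed the resulting bounds on $\xi,\eta,w$ by 2.

Initially $\rho\ge m^2/(2R^2)$. By (10), for small $\sigma$ the amplitude enters any given neighborhood of $n_k$ in own time $O(1/\varepsilon)$ and stays there.

If $n_k>0$, the zero of the drift is simple, so $\rho-n_k=O(\sigma)$ after a further time $O(\varepsilon^{-1}\log\varepsilon^{-1})$. If $\gamma>1+c^2$, the drift is at most $-\alpha\rho$ for some $\alpha>0$. Moreover $H$ and $H_\phi$ vanish at the origin, so they are $O(\sqrt\rho)$. Then $\tilde\rho'\le\varepsilon[-\alpha\tilde\rho/2+O(\sigma^2)]$, which gives $\rho=O(\sigma^2)$ after a time of the same order. These times are less than $\theta$, proving (i).

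The derivative of a bounded quantity has window average $O(\varepsilon^3)$. Apply this to $\xi$, $\eta$, $\xi\eta$, $\rho$ and $\zeta$ in turn:

$$
\langle\eta\rangle=O(\varepsilon),\qquad \langle\xi\rangle=-\langle p\rangle+O(\varepsilon^2),\qquad \langle\eta^2\rangle=\langle\rho\rangle+O(\varepsilon),\tag{11}
$$
$$
\langle\xi(\zeta+\delta)\rangle=\langle\rho\rangle+O(\sqrt\varepsilon),\qquad c\langle\zeta+\delta\rangle=\gamma+\langle\mu\rangle+\langle\rho\rangle+O(\sqrt\varepsilon).
$$

The second relation gives $|p_+|\le\ell\varepsilon^{3/2}+O(\varepsilon^2)\le\varepsilon^{3/2}$. The last two, with $w=\zeta-q_k$, give (7). ∎

*Proof of Theorem 1.* (a) Apply the lemma for $k=1,\dots,L$. By (i) and (7), each input and each difference $\rho_k-n_k$ tends to zero with $\varepsilon$. All variables stay below $B-1$, so the maximal interval is $[0,\infty)$. The statement on variances follows from (11).

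(b) Beyond site $j$ the profile alternates between $n_*$ and $0$, except possibly at the last site. Fix a small $\sigma$. By the argument for (a), for small $\varepsilon$ the input of element $j+1$ satisfies

$$
|\delta|\le\sigma,\qquad|\mu|\le\sigma^{3/2}.\tag{12}
$$

We show that (12) passes from each oscillating element to the next oscillating one.

At an oscillating element, $\rho-n_*=O(\sigma)$, so the drift equals $-S(\rho-n_*)+O(\sigma^2)$. Averaging (10) over a window gives

$$
S\nu=c\langle\delta h_\phi\rangle+O(\sigma^{3/2}).
$$

By (7), $\delta_+$ and $\mu_+$ are $O(\sigma)$, and

$$
\frac{\mu_+}{c}-\delta_+=\ell\Big[\langle\delta\rangle-\frac{\ell}{c}\langle\xi\delta\rangle-\frac{1-\ell}{c}\,\nu\Big]+O(\sigma^{3/2})=\ell\langle\delta K\rangle+O(\sigma^{3/2}).
$$

Since $K^2-\overline{K^2}(\rho)$ is a $\phi$-derivative, $\langle K^2\rangle=\Lambda^2+O(\sigma)$. The Cauchy–Schwarz inequality therefore gives, on every window,

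$$
|\mu_+/c-\delta_+|\le\ell\Lambda\sigma+O(\sigma^{3/2}).
$$

The next element has input $O(\sigma)$, and $\gamma>1+c^2$ by (Q). Its amplitude is $O(\sigma^2)$ by the lemma, so its $\nu$ and $\langle\xi\delta\rangle$ are $O(\sigma^2)$. Applying (7) again, the input of the element after it satisfies

$$
|\delta|\le\kappa\Lambda\sigma+O(\sigma^{3/2}),\qquad|\mu|=O(\sigma^2).
$$

By (S), this implies (12) for small $\sigma$, independently of the site. The last element has input $O(\sigma)$, so the lemma covers it too. Choosing $\sigma$ according to $\Delta$ completes the proof of (b).

(c) We bound $\Lambda$ in terms of $G$. All means are taken on the circle $\rho=n_*$. Put $P=n_*G'(n_*)/c$.

The linear form in the exponent of (4) has amplitude $A=2\sqrt{2n}\,|\sin\frac s2|$. The circle mean of $\eta$ times its exponential is $-\frac A2I_0'(A)=-n\,\partial_nI_0(A)$. Hence $\overline{\eta h}=-P$. Integration by parts and (4) then give

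$$
\overline{\xi h_\phi}=-P,\qquad \overline{h_\phi^2/h}=P .
$$

The $\phi$-derivative of $\sqrt h$ thus has mean square $P/4$. Applying Cauchy–Schwarz to its Fourier series, with $\sum_{j\ne0}j^{-2}=\pi^2/3$, yields

$$
\max\sqrt h\le\sqrt{(1+G)/c}+\pi\sqrt{P/12}.\tag{13}
$$

Using $\overline{\xi^2}=n_*$ and $\overline{h_\phi^2}\le P\max h$, we obtain

$$
\Lambda^2\le1+\frac{\kappa n_*}{c^2}-\frac{2\ell(1-\ell)P}{cS}+\frac{(1-\ell)^2P\max h}{S^2}.\tag{14}
$$

For $d=0.49$ we have $\ell=0.75220$ and $\kappa=0.56581$, to five decimals. For $c^2=3/2$ and $n=9/5$, the first terms of (5) are

$$
0.72,\quad0.353455,\quad0.100987,\quad0.018178,\quad0.002222,\quad0.000196,\quad0.000013 .
$$

The ratio of term $j+1$ to term $j$ is $(2j+1)n/[(j+1)(c^2+(j+1)^2)]$, which is below $0.06$ for $j\ge7$. To the digits shown,

$$
G=1.1951,\qquad n_*G'=1.8150,\qquad \beta=1.5062,\qquad S=0.5187,\qquad P=1.4819 .
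$$

Thus $\beta+\kappa n_*>2.52>1+c^2$, which is (Q). By (13), $\max h<6$. Then (14) gives $\Lambda^2<1+0.680-0.869+2.04<2.86$. Hence $\kappa^2\Lambda^2<0.92$, which is (S). ∎

We next ask whether any restriction on $\tau$, or any of the three requirements, is needed when the elements are chaotic.

Fix an integer $M\ge1$. Let $\mathcal G(Y,\lambda)$, $0\le\lambda\le2M$, be a smooth family of vector fields that all point into a compact region $\Omega$. The Lorenz field is an example, with its parameter $r$ any smooth function of $\lambda$ and $\Omega$ a large ellipsoid. Let $g(Y)$ be smooth with $|g|\le1/4$. Let $\chi$ be a smooth function with values in $[0,M]$ that equals $j$ on $[j-\frac13,j+\frac13]$, for $j=0,\dots,M$.

The element has a phase $\psi$, a real variable $u$, a complex variable $v$ and a core $Y$. Its vector field is

$$
\begin{gathered}
\psi'=1,\qquad u'=-\Gamma u+A\cos\psi,\qquad v'=(i\tau-\Gamma^3)v+\tfrac4d\Gamma^3u,\qquad Y'=\Gamma^3\mathcal G(Y,\lambda),\\
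\lambda=r+\chi(|v|),\qquad A=\lambda+g(Y).
\end{gathered}\tag{15}
$$

Own time is now $t/T_k$. Only $u$ is coupled in (1), with strength $d$. The control parameter is $r_k=0$ for $1<k<L$, with $r_1,r_L\in[0,M]$. The variable $v$ is a resonator tuned to the faster neighbor.

**Theorem 2.** *For every $0<d<1/2$ and every $\tau>1$ there is $\Gamma_0>0$ such that the following holds for $0<\Gamma\le\Gamma_0$, every $L\ge2$, and every initial state with $Y_k\in\Omega$. For all large $t$,*

$$
u_k=A_k\sin\psi_k+O(\Gamma),\qquad\lambda_1=r_1,
$$

*with constants independent of $L$. If $r_1$ is an integer, then for all large $t$ also*

$$
\lambda_k=r_1\quad(k<L),\qquad\lambda_L=r_1+r_L .
$$

*Proof.* Write $(Qu)_k$ for the $u$-component of $U_k$. The tridiagonal matrix $Q$ has positive diagonal and is diagonally dominant with margin at least $1-2d$. Suppose $T_k\dot e_k=-\Gamma(Qe)_k+f_k$, with $|f_k|\le f$ for large $t$. Inspecting the largest component gives

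$$
\limsup_{t\to\infty}\max_k|e_k|\le\frac{f}{\Gamma(1-2d)}.\tag{16}
$$

All estimates below are for large $t$.

Since $A_k$ is bounded, (16) gives $u_k=O(1/\Gamma)$, and then $v_k=O(1/\Gamma)$. The rate of change of $|v_k|$ in own time is therefore $O(\Gamma^2)$, so $A_k'=O(\Gamma^2)$. Define

$$
\tilde u_k=A_k\sin\psi_k+\Gamma\sum_jQ_{kj}\frac{T_j}{T_k}A_j\cos\psi_j .
$$

Differentiation gives $\tilde u_k'=A_k\cos\psi_k-\Gamma(Q\tilde u)_k+O(\Gamma^2)$. Applying (16) to $u-\tilde u$ proves $u_k=A_k\sin\psi_k+O(\Gamma)$.

Up to a decaying term,

$$
v_k(s)=\frac4d\,\Gamma^3\int^s e^{(i\tau-\Gamma^3)(s-s')}(Qu)_k(s')\,ds' .
$$

Apart from an error $O(\Gamma)$, $(Qu)_k$ is a sum of exponentials with frequencies $\pm\tau,\pm1,\pm1/\tau$, whose amplitudes have derivatives $O(\Gamma^2)$. Every frequency other than $\tau$ is at distance at least $\tau-1$ from $\tau$. One integration by parts shows that each of these contributes $O(\Gamma^2)$.

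The resonant term is $(d/4i)A_{k-1}e^{i\psi_{k-1}}$, and it is absent for $k=1$. Therefore

$$
|v_1|=O(\Gamma),\qquad|v_k|=|\hat A_{k-1}|+O(\Gamma)\quad(k\ge2),
$$

where $\hat A_{k-1}$ is an exponentially weighted average of past values of $A_{k-1}$.

Choose $\Gamma_0$ so that these errors are below $1/24$. Then $\chi(|v_1|)=0$, so $\lambda_1=r_1$. If $\lambda_{k-1}$ eventually equals an integer $j\le M$, then $|A_{k-1}-j|\le1/4$. Hence $|v_k|$ is eventually within $1/3$ of $j$, and $\lambda_k=r_k+j$. Induction on $k$ finishes the proof. ∎

Theorem 2 holds from every initial state, so it also covers a change of $r_1$ in the middle of a run. Take $r_L=0$, $M=1$, and the Lorenz core with parameter $21+20\lambda$. The core of the slowest element then eventually obeys exactly the Lorenz equation with parameter 21 or 41, as selected by the fastest element. For general $M$, any of $M+1$ levels can be sent. In the other direction, $r_L$ has no effect on the limiting level of any faster element.

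To test the three requirements, let the core be the Lorenz equation with parameters $(10,8/3,28)$, independently of $\lambda$. Tucker [12] proved that this flow has a robust strange attractor, so every element is chaotic. For nonconstant $g$ the chaos modulates the coupled variable. For integer $r_1\ge1$ and $r_L=0$, the mean square of $u_L$ lies between $\frac12(r_1-\frac14)^2$ and $\frac12(r_1+\frac14)^2$, up to $O(\Gamma)$. It is therefore controlled by $r_1$.

First, correlation is not needed. The product $\sin\psi_k\sin\psi_{k+1}$ has only nonzero frequencies and the amplitudes vary slowly. The normalized covariance of $u_k$ and $u_{k+1}$ is thus $O(\Gamma)$. The phases run freely and do not entrain each other.

Second, the fastest element need not bifurcate. Its phase and core do not depend on $r_1$, and $u_1=(r_1+g(Y_1))\sin\psi_1+O(\Gamma)$ for all real $r_1\in[0,M]$.

Third, no element has to change its type of motion. Once the $\lambda_k$ are constant, the variables $u_k,v_k$ obey a stable linear system driven by the phases and cores. The attractors for different integers $r_1$ are therefore graphs over the same driving system.

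In conclusion, a fast element can control a slow one across arbitrarily many time scales, with no upper limit on their ratio. In the Rössler chain the signal is carried by the covariance of $x$ and $z$, which shifts the parameter $b$ of the next element. It survives because the transfer map has a two-cycle. For the elements (15), the effect occurs at every ratio and none of the three requirements of [3] is needed.

These results have limits. The Rössler elements of Theorem 1 are nearly harmonic rather than chaotic, and must start away from rest. Their $x$ variables also retain a kinematic anti-phase relation, through $x_k=m^{-3/2}\xi_k-\ell x_{k+1}$. The chaotic element (15) is designed for the given $d$ and $\tau$. We have not proved the window observed in the Lorenz chain itself.

Equation (2) does suggest why that chain showed nothing at large $\tau$. Its only product of coupled variables is $xz$, and the covariance of $x$ and $z$ vanishes both at a fixed point and under the symmetry $(x,y)\to(-x,-y)$. In biological systems, too, a wide gap between time scales need not insulate the slow variables. It may be useful to measure how the fluctuations at one level shift the parameters of the next.
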